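\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\newcommand{\F}{\mathcal F}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\para}[1]{\medskip\noindent{\bf #1}\ }

\begin{document}

\title[Sharp bounds for the Chebotarev invariant]{Sharp bounds for the Chebotarev invariant of a finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Chebotarev invariant $C(G)$ of a finite group $G$ is the expected number of random elements needed to generate $G$ invariably. We prove that $C(G)\le |G|^{1/2}+\frac{94}{21}-2\sqrt2$ and $C(G)\le\frac53|G|^{1/2}$ for every finite group $G$, with equality only for the elementary abelian groups of order $8$ and $4$, respectively. We also determine $C(G)$ up to an error $O(|G|^{1/3})$ in terms of the Frobenius quotients of $G$. The exponent $1/3$ is best possible.
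\end{abstract}

\maketitle

\section{Introduction}

A standard way to compute a Galois group is to collect Frobenius elements. These are known only up to conjugacy, and by Chebotarev's Theorem they behave like random elements of the group. This motivates the following notions, due to Dixon \cite{Di} and to Kowalski and Zywina \cite{KZ}.

\medskip\noindent{\bf Definition.} Let $G$ be a finite group.
\begin{itemize}
\item[(a)] Elements $g_1,\dots,g_t$ \emph{invariably generate} $G$ if they still generate $G$ after each is replaced by an arbitrary conjugate.
\item[(b)] Let $g_1,g_2,\dots$ be independent, uniformly distributed elements of $G$. The \emph{Chebotarev invariant} $C(G)$ is the expectation of the least $t\ge0$ such that $g_1,\dots,g_t$ invariably generate $G$.
\end{itemize}
\medskip

Kantor, Lubotzky and Shalev \cite{KLS} proved that $C(G)=O(|G|^{1/2}(\log|G|)^{1/2})$. Lucchini \cite{Lu} removed the logarithm, answering a question in \cite{KZ}. The best previous bounds are those of Lucchini and Tracey \cite{LT1}. They showed that $C(G)\le(1+\epsilon)|G|^{1/2}+c_\epsilon$ for each $\epsilon>0$, with an unspecified constant $c_\epsilon$, and that $C(G)\le\frac53|G|^{1/2}$ when $G$ is solvable.

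We obtain the optimal form of both bounds for all finite groups. Our proofs use the classification of the finite simple groups. Throughout, put
$$\gamma=\tfrac{94}{21}-2\sqrt2=1.6477\ldots$$

\begin{theorem}\label{main}
Let $G$ be a finite group.
\begin{itemize}
\item[\rm(a)] $C(G)\le|G|^{1/2}+\gamma$, with equality if and only if $G\cong C_2^3$.
\item[\rm(b)] $C(G)\le\frac53|G|^{1/2}$, with equality if and only if $G\cong C_2^2$.
\end{itemize}
\end{theorem}

The coefficient of $|G|^{1/2}$ in (a) cannot be lowered, in view of the groups $\mathrm{AGL}(1,q)$ \cite[Sec.~4]{KZ}. Our second theorem shows that Frobenius groups are the only source of large values of $C(G)$. Let $f(G)$ be the largest order of a point-stabilizer in a primitive Frobenius quotient of $G$, with $f(G)=0$ if there is no such quotient.

\begin{theorem}\label{asymptotic}
There is an absolute constant $c$ such that, for every finite group $G$,
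$$f(G)\le C(G)\le f(G)+c|G|^{1/3}.$$
\end{theorem}

The exponent $1/3$ is best possible (Section~\ref{prelim}); we do not determine the best $c$. This theorem sharpens the main result of \cite{LT2}, which says that if $C(G)>\alpha|G|^{1/2}$ then $G$ has a section $\mathbb F_q\rtimes H$, $H\le\mathbb F_q^\times$, of order at least a constant (depending on $\alpha$) times $|G|^{1/2}$. It has the following consequences.

\begin{corollary}\label{gap}
{\rm(a)} If $G$ is sharply $2$-transitive then $C(G)=|G|^{1/2}+\frac12+o(1)$ as $|G|\to\infty$. All other finite groups satisfy $C(G)\le(|G|/2)^{1/2}+O(1)$.

{\rm(b)} The limit points of $C(G)/|G|^{1/2}$ as $|G|\to\infty$ are exactly $0$ and the numbers $1/\sqrt s$, $s=1,2,3,\dots$.
\end{corollary}

Theorem~\ref{main} requires an explicit estimate for simple groups.

\begin{theorem}\label{simple}
If $T$ is a nonabelian finite simple group then
$$|\Out(T)|^{1/2}\,C(T)<|T|^{1/2}-1.$$
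\end{theorem}

It is known that $C(T)$ is bounded by an absolute constant \cite{ALT}. That is much stronger for large $T$, but we need an inequality valid for every $T$.

The strategy of bounding $C(G)-C(G/N)$, and the use of cocycles and fixed vectors when $N$ is abelian, come from \cite{Lu,LT1}. Three further ingredients make the result exact: an inequality for the larger of two waiting times, a count of involutions that controls the effect of $H^1$, and an explicit reduction of nonabelian chief factors to Theorem~\ref{simple}. The key input for Theorem~\ref{asymptotic} is Garzoni's theorem on derangements \cite{Ga}.

Section~\ref{prelim} contains the probabilistic lemmas and some examples. Theorems~\ref{main}, \ref{asymptotic} and \ref{simple} are proved in Sections~\ref{sec:main}, \ref{sec:asymptotic} and \ref{sec:simple}. The last of these does not depend on the other two.

\section{Preliminary results and examples}\label{prelim}

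All groups are finite. An element $g\in G$ \emph{excludes} a subgroup $M$ if no conjugate of $g$ lies in $M$; otherwise $M$ \emph{survives} $g$. For a family $\F$ of proper subgroups, let $C(\F)$ be the expectation of the least $t$ such that each member of $\F$ is excluded by one of $g_1,\dots,g_t$.

By \cite[Lemma~2.1]{KLS}, $C(G)=C(\F)$ for the family $\F$ of all maximal subgroups. In particular $C(G)=C(G/\Phi(G))$. For $N\trianglelefteq G$ write
$$\Delta(G,N)=C(G)-C(G/N).$$
This is the expected number of further elements needed once $G/N$ has been invariably generated. It is at most $C(\F)$, where now $\F$ consists of the maximal subgroups not containing $N$.

We often use only those $g_i$ that lie in a given subset of $G$ of density $\delta$. By Wald's identity, if an expected number $e$ of these suffices for some purpose, then the expected total waiting time is at most $e/\delta$.

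Define the following function, which is symmetric and increasing in each variable:
$$\Psi(a,b)=a+b-\frac{ab}{a+b}=a+\frac{b^2}{a+b}.$$

\begin{lemma}\label{waiting}
{\rm(a)} $C(\F\cup\F')\le\Psi(C(\F),C(\F'))$ for nonempty families $\F,\F'$.

{\rm(b)} Given $L\ge1$ subsets of $G$, each of density at least $\delta$, the expected time until the sequence $(g_i)$ has met all of them is at most $1+(1+\ln L)/\delta$. If $\delta=1/2$, it is at most $2+\log_2L$.
\end{lemma}

\begin{proof}
(a) Let $\tau,\sigma$ be the two waiting times, with means $a,b$, and let $\mu$ be the mean of $\min(\tau,\sigma)$. If $\sigma<\tau$, we can discard $g_1,\dots,g_\sigma$ and start waiting for $\F$ afresh. Hence $a-\mu\le a\,\mathrm P(\sigma<\tau)$. Similarly $b-\mu\le b\,\mathrm P(\tau<\sigma)$. Dividing by $a$ and $b$ and adding, we obtain $\mu/a+\mu/b\ge1$. The mean of $\max(\tau,\sigma)$ is $a+b-\mu\le\Psi(a,b)$.

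(b) Both bounds follow by estimating $\sum_{t\ge0}\min(1,L(1-\delta)^t)$.
\end{proof}

We use the following results on derangements (fixed-point-free elements).

\begin{theorem}\label{derangements}
Let $\delta$ be the proportion of derangements in a transitive group $X$ of degree $n\ge2$ and rank $r$. There is an absolute constant $c_1>0$ such that the following hold.
\begin{itemize}
\item[\rm(a)] $\delta\ge(r-1)/n$ \ {\rm\cite{CC}}.
\item[\rm(b)] If $n\ge7$ and $X$ is not a Frobenius group, then $\delta>2/n$ \ {\rm\cite{GW}}.
\item[\rm(c)] If $X$ is not a primitive Frobenius group, then $\delta\ge c_1/\sqrt n$ \ {\rm\cite[Theorem~1.1]{Ga}}.
\item[\rm(d)] If $X$ is primitive and not affine, then $\delta\ge c_1/\log n$ \ {\rm\cite{LP,FG1,FG2}}.
\end{itemize}
\end{theorem}

Parts (c) and (d) are not needed for Theorem~\ref{main}. We also need a fact about Frobenius complements.

\begin{lemma}\label{complement}
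A noncyclic Frobenius complement $H$ has $|H|\ge8$ and $\Phi(H)\ne1$.
\end{lemma}

\begin{proof}
The Sylow subgroups of $H$ are cyclic or generalized quaternion, $H$ has at most one involution, and a subgroup whose order is a product of two primes is cyclic \cite[V.8]{Hu}. The last fact gives $|H|\ge8$.

If $4$ divides $|H|$ then the involution is a square. It generates a normal subgroup with no complement, so it lies in $\Phi(H)$.

Otherwise all Sylow subgroups are cyclic and $H$ is solvable. Suppose that $\Phi(H)=1$. Then the Fitting subgroup $F(H)$ is cyclic of squarefree order and has a complement $L$. An element of prime order in $L$ centralizes every subgroup of prime order in $F(H)$, and so centralizes $F(H)$. As $F(H)$ is self-centralizing, $L=1$ and $H$ is cyclic, a contradiction.
\end{proof}

\para{Examples.} For an elementary abelian group,
$$C(C_p^d)=\sum_{i=1}^d\frac{p^i}{p^i-1}.$$
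Thus $C(C_2^2)=10/3$, \ $C(C_3^2)=21/8$, and $C(C_2^3)=94/21=\sqrt8+\gamma$. If $G$ is cyclic then
\begin{equation}\label{cyclic}
C(G)\le2+\sum_{t\ge2}\sum_{n\ge2}n^{-t}=3.
\end{equation}

Next let $G=\mathbb F_q^2\rtimes\mathbb F_q^\times$, with scalar action and $q\ge3$. Then $f(G)=q-1$ and $|G|<q^3$. Every element outside $\mathbb F_q^2$ is conjugate into $\mathbb F_q^\times$, so an invariable generating set contains at least two elements of $\mathbb F_q^2$. Hence $C(G)\ge2(q-1)$, and $C(G)-f(G)>|G|^{1/3}-1$. The exponent in Theorem~\ref{asymptotic} therefore cannot be reduced.

\section{Proof of Theorem~\ref{main}}\label{sec:main}

We will show that $\Delta(G,N)<|G|^{1/2}-|G/N|^{1/2}$ for most minimal normal subgroups $N$, and then treat the remaining ones using Lemma~\ref{waiting}(a).

\begin{proposition}\label{nonabelian}
If $N$ is a nonabelian minimal normal subgroup of $G$, then $\Delta(G,N)<|G|^{1/2}-|G/N|^{1/2}$.
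\end{proposition}

\begin{proof}
Write $N=T_1\times\dots\times T_k$ with $T_i\cong T$ simple. Put $y=|G:N|$, $B=T_1\times C_G(T_1)$ and $o=|N_G(T_1):B|\le|\Out(T)|$. Then $|G:B|=ko\le y$.

Let $M$ be a maximal subgroup not containing $N$. Since $G=NM$, the group $M$ is transitive on the $T_i$, and an element is conjugate into $M$ only if it is $N$-conjugate into $M$. Let $X_M\le\Aut(T_1)$ be the group induced by $N_M(T_1)$. We divide these subgroups $M$ into three families:
\begin{itemize}
\item[$\F_1$:] $X_M\not\ge\Inn(T_1)$;
\item[$\F_2$:] $X_M\ge\Inn(T_1)$ and $M\cap N=1$;
\item[$\F_3$:] $X_M\ge\Inn(T_1)$ and $M\cap N\ne1$.
\end{itemize}
We will use Rowley's theorem \cite{Ro} that every automorphism of a nonsolvable group fixes a nontrivial element.

\para{The family $\F_1$.} Take elements of $B$ whose projections to $T_1$ invariably generate $T_1$. If $M$ contains an $N$-conjugate of each of them, then $X_M\ge\Inn(T_1)$. So these elements exclude all of $\F_1$, and Theorem~\ref{simple} gives
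\begin{equation}\label{F1}
C(\F_1)\le ko\,C(T)<k\sqrt o\,(|T|^{1/2}-1).
\end{equation}

\para{The family $\F_2$.} Since $G/N$ is generated by at most $\log_2y$ elements, $N$ has at most $|N|^{\log_2y}$ complements. Let $M$ be one of them, and let $h\in M$. The elements of $Nh$ that are conjugate into $M$ are the $N$-conjugates of $h$. Their proportion in $Nh$ is $1/|C_N(h)|\le1/2$. By Lemma~\ref{waiting}(b),
\begin{equation}\label{F2}
C(\F_2)\le2+\log_2|N|\,\log_2y.
\end{equation}
Moreover, if $M\in\F_2$ then $y=|M|\ge k|X_M|=ko|T|$.

\para{The family $\F_3$.} Here the projection of $M\cap N$ to $T_1$ is nontrivial and $X_M$-invariant. Hence $M\cap N$ is a proper subdirect subgroup of $N$, and $k\ge2$. Such a subgroup is a product of full diagonal subgroups, which $M$ permutes transitively. So for some $j\ne1$ the projection of $M\cap N$ to $T_1\times T_j$ is the graph of an isomorphism $\varphi\colon T_1\to T_j$.

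Let $Y(j,\varphi)$ be the set of $g\in N_G(T_1)\cap N_G(T_j)$ such that no $N$-conjugate of $g$ normalizes this graph. Every element of $Y(j,\varphi)$ excludes $M$. Composing $\varphi$ with an inner automorphism does not change $Y(j,\varphi)$. So there are at most $k|\Out(T)|$ such sets, and $|\Out(T)|<|T|$ by Theorem~\ref{simple}.

The group $N_G(T_1)\cap N_G(T_j)$ has index at most $k(k-1)$. As $g$ runs through a coset of $T_j$ in this group, the automorphism $\alpha$ induced on $T_1$ is constant, while the automorphism $\beta$ induced on $T_j$ runs through a coset of $\Inn(T_j)$. If $g\notin Y(j,\varphi)$ then $\beta$ is $\Inn(T_j)$-conjugate to $\varphi\alpha\varphi^{-1}$. By Rowley's theorem this holds for at most half of the coset. Thus $Y(j,\varphi)$ has density at least $1/(2k(k-1))$, and
\begin{equation}\label{F3}
C(\F_3)\le1+2k(k-1)\big(1+\ln(k|T|)\big)<0.29\,(k|N|)^{1/2}.
\end{equation}
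In the last inequality the worst case is $k=2$, $|T|=60$.

\para{Conclusion.} Put $z=(ko|N|)^{1/2}\le|G|^{1/2}$. By \eqref{F1}, $C(\F_1)<z$; and if $k\ge2$ then $C(\F_1)<z\sqrt{2/60}<0.19z$. Also
$$|G|^{1/2}-|G/N|^{1/2}\ge(1-60^{-1/2})|G|^{1/2}>0.87|G|^{1/2}.$$

Suppose first that $\F_2$ is empty. If $k=1$ then so is $\F_3$, and \eqref{F1} gives $\Delta(G,N)<\sqrt y\,(|N|^{1/2}-1)$, as required. If $k\ge2$ then $\Delta(G,N)<0.48|G|^{1/2}$.

If $\F_2$ is not empty, then $y\ge60ko$. Hence $z\le(|G|/60)^{1/2}$ and $|G|\ge3600$. Since $\log_2t<0.763\sqrt t$ for $t\ge60$, \eqref{F2} and \eqref{F3} give
$$\Delta(G,N)<\Big(\frac{1.29}{\sqrt{60}}+0.763^2+\frac1{30}\Big)|G|^{1/2}<0.79|G|^{1/2}.\qedhere$$
\end{proof}

Now let $V$ be an abelian minimal normal $p$-subgroup of $G$. If $V\le\Phi(G)$ then $\Delta(G,V)=0$. Otherwise $G=V\rtimes K$, and the maximal subgroups not containing $V$ are the complements to $V$. In this situation we put $H=G/C_G(V)$ and
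$$v=|V|,\quad\eta=|H|,\quad\kappa=|C_K(V)|,\quad\mathbb F_q=\mathrm{End}_G(V),\quad n=\dim V,\quad m=\dim H^1(H,V),$$
with dimensions taken over $\mathbb F_q$. Thus $|K|=\eta\kappa$.

Let $1/b$ be the proportion of derangements in the affine group $V\rtimes H$. This proportion is the average of $1-1/|C_V(h)|$ over $h\in H$. By Theorem~\ref{derangements}(a) and the term $h=1$,
\begin{equation}\label{b}
b\le v\qquad\text{and}\qquad b\le\frac{\eta v}{v-1}.
\end{equation}
The second inequality is an equality if $V\rtimes H$ is a Frobenius group.

\begin{lemma}\label{abelian}
With this notation the following hold.
\begin{itemize}
\item[\rm(a)] $\Delta(G,V)\le(m+1)b$.
\item[\rm(b)] If at least $\nu$ elements $h\in H$ satisfy $\dim C_V(h)\ge e$, then
$$\Delta(G,V)\le\frac\eta\nu\sum_{j\ge0}\min(1,q^{m-je}).$$
\item[\rm(c)] If $H^1(K,V)=0$ then $C(G)\le\Psi(C(K),b)$.
\item[\rm(d)] If $H^1(K,V)\ne0$ and $m=0$, then there is a $K$-equivariant homomorphism from $C_K(V)$ onto $V$, and $V\rtimes H$ is a quotient of $K$.
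\end{itemize}
\end{lemma}

\begin{proof}
The complements are the groups $K_\zeta=\{\zeta(k)k\mid k\in K\}$ for cocycles $\zeta\colon K\to V$, and their conjugacy classes correspond to the elements of $H^1(K,V)$. If $u\in V$ and $k\in K$, then $K_\zeta$ survives $uk$ if and only if
\begin{equation}\label{survive}
u-\zeta(k)\in(k-1)V.
\end{equation}
So the classes that survive a given set of elements form an affine subspace of $H^1(K,V)$, possibly empty. For fixed $k$ and $\zeta$, \eqref{survive} has probability $1/|C_V(k)|$. Hence a random element of $G$ excludes a given complement with probability $1/b$. Now (c) follows from Lemma~\ref{waiting}(a).

The restriction of a cocycle $\zeta$ to $C_K(V)$ is a $K$-equivariant homomorphism, so it is either zero or onto $V$. In the first case $\zeta$ is inflated from $H$. In the second, $k\mapsto(\zeta(k),kC_K(V))$ maps $K$ onto $V\rtimes H$. This proves (d).

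Suppose that $k_1,\dots,k_t$ invariably generate $K$, and that $\zeta$ is the difference of two cocycles whose complements survive $u_1k_1,\dots,u_tk_t$. Then $\zeta(k_i)\in(k_i-1)V$ for all $i$. For $c\in C_K(V)$ we have
$$\zeta(ck_ic^{-1})=\zeta(k_i)-(k_i-1)\zeta(c).$$
If $\zeta(C_K(V))=V$, it follows that every $k_i$ has a conjugate in the proper subgroup $\{k\in K\mid\zeta(k)=0\}$, which is impossible. So $\zeta$ is inflated from $H$. Therefore, \emph{once $G/V$ has been invariably generated, the surviving classes form an affine space of dimension at most $m$, or there are none.}

While this space is nonempty, each further element makes it smaller with probability at least $1/b$. It can shrink at most $m+1$ times, which gives (a). A given class survives $j$ further elements of the kind in (b) with probability at most $q^{-je}$. There are at most $q^m$ classes, and (b) follows.
\end{proof}

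We next deal with nonzero cohomology.

\begin{lemma}\label{involutions}
Suppose that $m\ge1$. Then the socle of $H$ is a product of $r\ge1$ nonabelian simple groups. Let $I$ be the number of solutions of $t^2=1$ in this socle, and put $A=7/3$ if $p=2$ and $A=5$ otherwise. Then
$$v\ge q^{2m},\qquad I\ge16^r,\qquad\eta\le r!\,I^3,\qquad\Delta(G,V)\le A\eta/I.$$
\end{lemma}

\begin{proof}
We have $O_p(H)=1$ by irreducibility, and $O_{p'}(H)=1$ because $H^1(H,V)\ne0$. So $H$ has trivial Fitting subgroup, and embeds in the automorphism group of its socle. As $H$ is nonsolvable, $v\ge8$ if $p=2$ and $v\ge25$ otherwise. By \cite{GH}, $m\le n/2$ for every faithful irreducible module; that is, $v\ge q^{2m}$.

Every nonabelian simple group $T\ne\PSU(3,3)$ is generated by three involutions \cite{MSW}. Hence $|\Aut(T)|\le i(T)^3$, where $i(T)$ is the number of involutions. This also holds for $\PSU(3,3)$, which has $63$ involutions. Moreover $i(T)\ge15$, as only the eight simple groups of order at most $14^3$ have to be inspected. The bounds $I\ge16^r$ and $\eta\le r!\,I^3$ follow.

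If $p=2$, then $t^2=1$ implies $\dim C_V(t)\ge e:=\lceil n/2\rceil\ge m$. Since $q^e\ge4$, the sum in Lemma~\ref{abelian}(b) is at most $2+1/(q^e-1)\le7/3$, and we can take $\nu=I$.

If $p$ is odd, put $e=\lceil n/3\rceil$. If at least half of the $I$ solutions have $\dim C_V(t)\ge e$, we can take $\nu=I/2$. Otherwise more than half have a $(-1)$-eigenspace of dimension greater than $2n/3$. Fix one of these, $t_0$, and let $t$ run through all of them. The products $t_0t$ are distinct, and each fixes a subspace of dimension greater than $n/3$. So again we can take $\nu=I/2$. Since $m<2e$, the sum is at most $2+1/(q-1)\le5/2$.
\end{proof}

\begin{proposition}\label{cohomology}
If $m\ge1$ then $\Delta(G,V)<|G|^{1/2}-|G/V|^{1/2}$.
\end{proposition}

\begin{proof}
Write $\Delta=\Delta(G,V)$ and $w=\sqrt v$. If the assertion fails then $\Delta\ge\sqrt\eta\,(w-1)$.

Since $p$ divides $\eta$, the group $V\rtimes H$ is not a Frobenius group. So $\Delta\le(m+1)v/2$ by Lemma~\ref{abelian}(a) and Theorem~\ref{derangements}(b). Multiplying this by $\Delta\le A\eta/I$, and using $v\ge8$ or $v\ge25$ as above, we obtain
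$$I\le\frac A2\Big(\frac w{w-1}\Big)^2(m+1)<4(m+1).$$
As $I\ge16^r$, we have $m\ge4$. Also $r!\le2^{m-4}$: this is clear for $r=1$, and for $r\ge2$ we have $m-4>16^r/4-5\ge r^2$. Therefore
$$q^m-1\le w-1\le\frac\Delta{\sqrt\eta}\le\frac{A\sqrt\eta}I\le A\sqrt{r!\,I}<\frac A2\,2^{m/2}\sqrt{m+1}.$$
This is false for all $m\ge4$, both when $A=7/3$, $q\ge2$ and when $A=5$, $q\ge3$.
\end{proof}

\para{Proof of Theorem~\ref{main}(a).} We have seen that $C_2^3$ gives equality. Let $G\not\cong C_2^3$ be a group of least order with $C(G)\ge|G|^{1/2}+\gamma$. Then $G\ne1$ and $\Phi(G)=1$.

Let $V$ be any minimal normal subgroup, and put $x=|G/V|^{1/2}$. By minimality $C(G/V)\le x+\gamma$, so that
\begin{equation}\label{big}
\Delta(G,V)\ge x(|V|^{1/2}-1).
\end{equation}
By Propositions~\ref{nonabelian} and \ref{cohomology}, $V$ is abelian and $m=0$. Thus $G=V\rtimes K$, $x^2=\eta\kappa$ and $\Delta(G,V)\le b$. In the first three cases below we assume that $V$ is not central, so that $\eta\ge2$ and $v\ge3$.

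\para{Case 1: $H^1(K,V)\ne0$.} By Lemma~\ref{abelian}(d), $\kappa=jv$ for some integer $j$. By \eqref{b}, $b^2\le\eta v^2/(v-1)$. So \eqref{big} gives $j(v-1)(\sqrt v-1)^2\le v$. Hence $(v,\kappa)$ is $(4,4)$, $(3,3)$ or $(3,6)$.

If $v=4$ then $K\cong V\rtimes H$ is $A_4$ or $S_4$, and $x\le b\le4$ by \eqref{big}. So $K\cong A_4$ and $|G|=48$. Lemma~\ref{abelian}(c) gives $C(A_4)\le\Psi(3/2,4)<4.41$. Thus $C(G)<8.41<\sqrt{48}+\gamma$.

If $v=3$ then $|G|$ is $18$ or $36$. By Lemma~\ref{abelian}(d), $C_G(V)$ is abelian of index $2$, and its Sylow $3$-subgroup $P$ is $G$-isomorphic to $V\oplus V$. All subgroups of $P$ are therefore normal in $G$. Elements of $C_G(V)$ whose $3$-parts generate $P$ exclude every maximal subgroup not containing $P$, and the expected wait for such elements is $2C(C_3^2)=21/4$. Hence $C(G)\le\Psi(C(G/P),21/4)$. For $|G|=18$ this is $\Psi(2,21/4)<5.81<\sqrt{18}+\gamma$. For $|G|=36$ it is at most $\Psi(10/3,21/4)<6.55<6+\gamma$.

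\para{Case 2: $H^1(K,V)=0$, and either $\kappa\ge2$ or $H$ is not regular on $V\setminus\{0\}$.} Put $y=\sqrt{2(v-1)}$. We claim that $x\ge yb/v$.

If $\kappa\ge2$, this follows from $b^2\le\eta v^2/(v-1)$. If $H$ is intransitive on $V\setminus\{0\}$, then $b\le v/2$ by Theorem~\ref{derangements}(a), and multiplying by $b\le\eta v/(v-1)$ gives the claim. If $H$ is transitive but not regular, then $\eta\ge2(v-1)$ and $b\le v$. This proves the claim.

Since $b\le v$, it follows that
$$x(\sqrt v-1)(x+\gamma+b)\ge\frac{b^2}{v^2}\,y(\sqrt v-1)(y+\gamma+v)>b^2.$$
Indeed, $y(\sqrt v-1)(y+\gamma+v)$ exceeds $9.7$ when $v=3$, and for $v\ge4$ it is at least $\sqrt{3v/2}\,(v^{3/2}-1)>v^2$. Now Lemma~\ref{abelian}(c) gives
$$C(G)\le x+\gamma+\frac{b^2}{x+\gamma+b}<x\sqrt v+\gamma=|G|^{1/2}+\gamma.$$

\para{Case 3: $G=V\rtimes H$ is sharply $2$-transitive.} Here $b=v$ and $H^1(H,V)=0$. With $a=C(H)$, Lemma~\ref{abelian}(c) gives
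\begin{equation}\label{2trans}
C(G)\le v+\frac{a^2}{a+v}.
\end{equation}
We have $v-|G|^{1/2}\le3-\sqrt6<\gamma-1.09$. So it suffices to show that $a^2/(a+v)<1.09$.

If $H$ is cyclic, then either $v\le5$ and $a\le2$, or $v\ge7$ and $a\le3$ by \eqref{cyclic}. In both cases the ratio is less than $1$.

Otherwise Lemma~\ref{complement} gives $v=2s^2+1$ for a real number $s\ge2$, and $a=C(H/\Phi(H))\le s+\gamma$ by the minimality of $G$. The ratio increases with $a$, and $(s+\gamma)^2<1.09\,(2s^2+1+s+\gamma)$ for all $s\ge2$.

\para{Case 4: all minimal normal subgroups are central.} Each of them is complemented, hence a direct factor, and so none lies in $G'$. Thus $G$ is abelian.

Suppose that an odd prime $p$ divides $|G|$, and take $|V|=p$. Then $\Delta(G,V)\le b\le3/2$, and \eqref{big} forces $|K|\le4$. For such groups $C(K)\le\frac53x$. Hence $C(G)\le\frac53x+\frac32<|G|^{1/2}+\gamma$.

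Therefore $G\cong C_2^d$. For $d=1,2,4$ the difference $C(G)-|G|^{1/2}$ is less than $1.55$. For $d\ge5$ we have $\Delta(G,V)\le32/31$, contrary to \eqref{big}. This completes the proof. \qed

\para{Proof of Theorem~\ref{main}(b).} If $|G|\ge7$ then $|G|^{1/2}+\gamma<\frac53|G|^{1/2}$. For $|G|\le6$ use the examples in Section~\ref{prelim} together with $C(S_3)\le\Psi(2,3)=19/5$. \qed

\section{Proof of Theorem~\ref{asymptotic}}\label{sec:asymptotic}

All implied constants are absolute. Call a minimal normal subgroup $V$ of $G$ \emph{Frobenius} if it is abelian and complemented, and $V\rtimes G/C_G(V)$ is a Frobenius group on $V$. That group is then a quotient of $G$. In this case $m=0$ and $\eta\le v-1$, so Lemma~\ref{abelian}(a) and \eqref{b} give
\begin{equation}\label{frob}
\Delta(G,V)\le b\le\eta+1.
\end{equation}

\begin{proposition}\label{nonfrob}
If a minimal normal subgroup $N$ of $G$ is not Frobenius, then $\Delta(G,N)=O(|G|^{1/3})$.
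\end{proposition}

\begin{proof}
If $N$ is nonabelian we argue as in \cite[Sec.~4]{KLS}. A maximal subgroup not containing $N$ gives a primitive action that is not affine, and $G$ has at most $|G|^{\log_2|G|}$ subgroups. So $\Delta(G,N)=O((\log|G|)^3)$ by Theorem~\ref{derangements}(d) and Lemma~\ref{waiting}(b).

We may now assume that $N=V$ is abelian and complemented. Write $\Delta=\Delta(G,V)$. By Theorem~\ref{derangements}(c), $b=O(\sqrt v)$. It suffices to show that $\Delta^3=O(\eta v)$.

If $m=0$ then $\Delta^3\le b^3\le2\eta b^2=O(\eta v)$.

If $m\ge1$, then Lemmas~\ref{abelian}(a) and \ref{involutions} give
$$\Delta^3\le\frac{5\eta}I\,(m+1)^2b^2=O\Big(\frac{(m+1)^2}I\,\eta v\Big).$$
So we may assume that $16^r\le I<(m+1)^2$. Then $\log\eta\le\log(r!\,I^3)=O(\log^2(m+1))$, and hence $\eta=O(2^m)=O(\sqrt v)$. Since $\Delta\le5\eta/I<\eta$, again $\Delta^3=O(\eta v)$.
\end{proof}

\para{Completion of the proof.} If $V\rtimes H$ is a primitive Frobenius quotient of $G$, then $C(G)\ge b>|H|$. This gives the lower bound.

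For the upper bound take a chief series $1=N_0<\dots<N_l=G$. Put $G_i=G/N_{i-1}$ and $V_i=N_i/N_{i-1}$, so that
$$C(G)=\sum_{i=1}^l\Delta(G_i,V_i).$$
Since $|G_i|\le2^{1-i}|G|$, Proposition~\ref{nonfrob} shows that the factors $V_i$ that are not Frobenius in $G_i$ contribute $O(|G|^{1/3})$ in total.

List the numbers $|G:C_G(V_i)|$ for the Frobenius factors in decreasing order as $\eta_1\ge\eta_2\ge\cdots$. Then $\eta_1\le f(G)$. Consider the factors belonging to $\eta_1,\dots,\eta_j$, each of which has order greater than $\eta_j$. If $V_i$ is the highest of them, then $|G_i|\ge|V_i|\,|G:C_G(V_i)|>\eta_j^2$, and the other $j-1$ lie in $N_{i-1}$. Hence $|G|>\eta_j^{j+1}$. By \eqref{frob}, the Frobenius factors contribute at most
$$f(G)+|G|^{1/3}+(|G|^{1/4}+1)\log_2|G|.\qed$$

\para{Proof of Corollary~\ref{gap}.} Let $G=V\rtimes H$ be sharply $2$-transitive of large degree $v$. By Zassenhaus's classification \cite[Sec.~7.6]{DM}, $H\le\Gamma\mathrm L(1,v)$. So $H$ has a cyclic normal subgroup $Z$ with $H/Z$ cyclic of order at most $\log_2v$. Elements that generate $Z$ exclude every subgroup of $H$ not containing $Z$. Hence
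$$C(H)\le C(H/Z)+|H:Z|\,C(Z)\le3+3\log_2v.$$
Now $C(G)\ge b=v$ and \eqref{2trans} give $C(G)=v+o(1)=|G|^{1/2}+\frac12+o(1)$.

For a general group with $f(G)=\eta>0$, choose a primitive Frobenius quotient $V\rtimes H$ with $|H|=\eta$. Let $\kappa$ be the order of the kernel, and write $|V|=j\eta+1$ and $s=\kappa j$. Then
\begin{equation}\label{s}
|G|=s\eta^2\Big(1+\frac1{j\eta}\Big),
\end{equation}
and $s=1$ only if $G$ is sharply $2$-transitive.

If $f(G)=0$ or $s\ge3$, then Theorem~\ref{asymptotic} gives $C(G)\le(|G|/3)^{1/2}+O(|G|^{1/3})$. If $s=2$, then Theorem~\ref{main} and Lemma~\ref{abelian}(c) give
$$C(V\rtimes H)\le\Psi(\sqrt\eta+\gamma,\eta+1)=\eta+O(1).$$
A kernel of order $2$ adds at most $2$, by Lemma~\ref{abelian}(a). This proves (a).

By Theorem~\ref{asymptotic} and \eqref{s}, every nonzero limit point in (b) has the form $1/\sqrt s$. This value is obtained from the subgroups of index $s$ in $\mathrm{AGL}(1,p)$ containing the translations, for primes $p\equiv1\pmod s$. Cyclic groups give the limit point $0$. \qed

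\section{Simple groups}\label{sec:simple}

We now prove Theorem~\ref{simple}. Write
$$B(T)=(|T|^{1/2}-1)/|\Out(T)|^{1/2},$$
so that our aim is $C(T)<B(T)$. Standard information on orders, automorphisms and subgroups is taken from \cite{At,KL}. We start with two families in which suitable elements can be written down.

\begin{lemma}\label{small}
Theorem~{\rm\ref{simple}} holds for $A_n$ and $\PSL(2,q)$.
\end{lemma}

\begin{proof}
The groups in Table~\ref{t:small} are invariably generated by any two elements of the stated orders. The bound on $C(T)$ is the sum of the reciprocals of the two proportions, except for $A_5$. There we use the exact waiting time $3+\frac52-\frac{15}{11}$.

\begin{table}[ht]
\caption{Five small groups}\label{t:small}
$\begin{array}{|l|c|c|c|c|}\hline
T&\text{orders}&\text{proportions}&C(T)\le&B(T)>\\\hline
A_5&3,\ 5&1/3,\ 2/5&4.14&4.7\\
A_6&4,\ 5&1/4,\ 2/5&6.5&8.9\\
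A_7&5,\ 7&1/5,\ 2/7&8.5&34\\
\PSL(2,7)&4,\ 7&1/4,\ 2/7&7.5&8.4\\
\PSL(2,8)&7,\ 9&3/7,\ 1/3&5.34&12\\\hline
\end{array}$
\end{table}

For $A_n$ with $n\ge8$, choose a prime $p$ with $n/2<p\le n-3$. Wait for an element having a cycle of length $p$; the proportion of these is $1/p$. If $n$ is odd, also wait for an $n$-cycle. If $n$ is even, wait for elements of cycle types $(n-1,1)$ and $(n-2,2)$. Each of these proportions is at least $1/n$. Arbitrary conjugates of our elements generate a transitive group containing a $p$-cycle. This group is primitive, and so is $A_n$ by Jordan's theorem \cite[Theorem~13.9]{Wi}. Hence $C(A_n)\le3n<B(A_n)$.

Let $T=\PSL(2,q)$ with $q\ge11$, and put $d=(2,q-1)$. By Dickson's list of subgroups \cite[II.8.27]{Hu}, elements of the two orders $e=(q\pm1)/d$ invariably generate $T$. The proportion of elements of order $e$ is $\phi(e)/2e$, and $e/\phi(e)\le\sqrt{3e/2}$. Hence $C(T)\le\sqrt{24q/d}$. Since $|\Out(T)|\le q/4$, we obtain
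$$|\Out(T)|\,C(T)^2\le6q^2/d\le0.55|T|<(|T|^{1/2}-1)^2.\qedhere$$
\end{proof}

For the other groups we wait until the orders of our elements have least common multiple $\exp(T)$. Very few maximal subgroups can survive this. Simple groups having a proper subgroup of the same exponent were determined by Pachera \cite{Pa}, using \cite{LPS}. We need only the following, which we derive in the same way.

\begin{lemma}\label{exponent}
Let $T$ be a nonabelian simple group that is not alternating, and let $M$ be a maximal subgroup with $\exp(M)=\exp(T)$. Then one of the following holds.
\begin{itemize}
\item[\rm(a)] $T$ is $\Sp(2l,q)$ with $q$ even, or $\Omega(2l+1,q)$ with $q$ odd; $l$ is even; and $M$ is of type $\mathrm O^-(2l,q)$, up to an automorphism of $T$. The index is $q^l(q^l-1)/2$. There is one class, except that there are two in $\Sp(4,q)$ for $q$ even.
\item[\rm(b)] $T=\mathrm P\Omega^+(2l,q)$ with $l\ge4$ even, and $M\cong\Omega(2l-1,q)$. The index is $q^{l-1}(q^l-1)/(2,q-1)$, and there are at most $3(2,q-1)$ classes.
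\item[\rm(c)] $(T,M)$ is $(M_{12},M_{11})$, $(M_{24},M_{23})$ or $(HS,M_{22})$. There are $2$, $1$, $1$ classes, of index $12$, $24$, $100$, respectively.
\end{itemize}
\end{lemma}

\begin{proof}
The orders of $M$ and $T$ have the same prime divisors. All such pairs are listed in \cite[Corollary~5 and Table~10.7]{LPS}; see \cite[Theorem~2.2]{BC} for the case of maximal subgroups of simple groups. Besides (a)--(c), the list consists of the pairs below.

In the following pairs $T$ has an element of order $8$ and $M$ does not:
\begin{gather*}
(\PSU(3,3),\PSL(2,7)),\ (\PSU(3,5),A_7),\ (\PSU(4,3),\PSL(3,4)\text{ or }A_7),\\
(\PSU(5,2),\PSL(2,11)),\ (\PSp(4,7),A_7),\ (\Omega^+(8,2),A_9),\ (G_2(3),\PSL(2,13)),\\
({}^2F_4(2)',\PSL(2,25)),\ (M_{11}\text{ or }M_{12},\PSL(2,11)).
\end{gather*}
In the following pairs $T$ has an element of order $9$ and $M$ does not:
\begin{gather*}
(\PSL(6,2),2^5{:}\PSL(5,2)),\ (\PSU(4,2),2^4{:}A_5\text{ or }S_6),\ (\PSU(6,2),M_{22}),\\
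(\Sp(6,2),S_8),\ (\Omega^+(8,2),2^6{:}A_8),\ (McL,M_{22}),\ (Co_2\text{ or }Co_3,M_{23}).\qedhere
\end{gather*}
\end{proof}

Let $J(T)$ be half the sum of the indices $|T:M|$, taken over the conjugacy classes in Lemma~\ref{exponent}; thus $J(T)=0$ for all other $T$. For a prime $r$ dividing $|T|$, let $\mu_r$ be the proportion of elements of $T$ whose order is divisible by the $r$-part of $\exp(T)$. By Lemma~\ref{exponent} and Theorem~\ref{derangements}(b), for $T$ not alternating we have
\begin{equation}\label{mu}
C(T)\le\sum_r\mu_r^{-1}+J(T).
\end{equation}

\begin{lemma}
Theorem~{\rm\ref{simple}} holds for the sporadic groups and for ${}^2F_4(2)'$.
\end{lemma}

\begin{proof}
Let $x$ be an $r$-element of largest order. By Frobenius's theorem, $C_T(x)$ contains at least $|C_T(x)|_{r'}$ elements of order prime to $r$. So the proportion of elements of $T$ whose $r$-part is conjugate to $x$ is at least $1/|C_T(x)|_r$. Hence $\mu_r^{-1}\le|T|_r$, and
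$$C(T)\le\sum_r|T|_r+J(T).$$
For $M_{11}$, $M_{12}$, $M_{22}$, $J_1$, $J_2$, ${}^2F_4(2)'$ the right side is $41$, $119$, $160$, $53$, $187$, $2113$, while $B(T)$ exceeds $87$, $217$, $470$, $418$, $549$, $2996$. For the other $21$ sporadic groups the right side is less than $|T|^{1/2}/8$, and $|\Out(T)|\le2$.
\end{proof}

It remains to consider $T=\mathbf G^F/Z(\mathbf G^F)$. Here $\mathbf G$ is a simply connected simple algebraic group in characteristic $p$, of rank $l\ge2$, dimension $D$ and Weyl group $W$, and $F$ is a Steinberg endomorphism. Let $q$ be the absolute value of the eigenvalues of $F$ on the character group of an $F$-stable maximal torus. Thus the Suzuki and Ree groups are defined over fields of order $q^2$.

The count of tori in the next lemma is a standard method; compare \cite{IKS}.

\begin{lemma}\label{tori}
We have $\displaystyle C(T)\le q^l+|W|\sum_{r\ne p}\frac r{r-1}+J(T)$, where $r$ runs over the prime divisors of $|T|$ other than $p$.
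\end{lemma}

\begin{proof}
Regular unipotent elements have the largest order among unipotent elements, and their proportion in $\mathbf G^F$ is $q^{-l}$ \cite[5.1.9]{Ca}. So $\mu_p\ge q^{-l}$.

Let $r\ne p$. Let $Q$ be the set of semisimple elements of $\mathbf G^F$ whose images in $T$ have order divisible by the $r$-part of $\exp(T)$. Some $F$-stable maximal torus $\mathbf S$ meets $Q$. Since $\mathbf S^F$ is abelian, $|Q\cap\mathbf S^F|\ge(1-1/r)|\mathbf S^F|$.

For $s\in Q$ the group $C_{\mathbf G}(s)$ is connected and reductive. By Steinberg's theorems \cite[3.4.1, 3.5.6, 6.6.1]{Ca}, it has as many $F$-stable maximal tori as $F$-fixed unipotent elements. So the number of elements of $\mathbf G^F$ with semisimple part $s$ equals the number of $F$-stable maximal tori of $\mathbf G$ containing $s$. Counting only the $\mathbf G^F$-conjugates of $\mathbf S$, we find at least
$$|\mathbf G^F:N_{\mathbf G^F}(\mathbf S)|\,|Q\cap\mathbf S^F|\ge(1-1/r)|\mathbf G^F|/|W|$$
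elements with semisimple part in $Q$. Thus $\mu_r\ge(1-1/r)/|W|$. Now apply \eqref{mu}.
\end{proof}

\para{Completion of the proof.} Put $L=\log_2q$ and $d=|Z(\mathbf G^F)|$. The order formulae give
$$|T|\ge q^D/2d\qquad\text{and}\qquad|T|_{p'}\le q^{(D+l)/2}.$$
We have $r/(r-1)\le\log_2|T|_r$ for each $r$, since $4$ divides $|T|$. So the sum over $r$ in Lemma~\ref{tori} is at most $(D+l)L/2$.

Also $J(T)\le J_0$ and $d\,|\Out(T)|\le aL$, where $J_0$ and $a$ depend on the type of $\mathbf G$ as follows:
$$\begin{array}{c|cccccc}
&A_l&B_l,\ C_l&D_l&G_2&F_4,\ E_l\\\hline
J_0&0&q^{2l}/2&q^{2l}&0&0\\
a&2(l+1)^2&4&96&2&18
\end{array}$$
Define
$$R=1+q^l+\tfrac12|W|(D+l)L+J_0,\qquad\rho=\sqrt{2aL}\;R\,q^{-D/2}.$$
Then $C(T)\le R-1$. If $\rho<1$ then $|\Out(T)|R^2<|T|$, and therefore $C(T)<B(T)$.

For a fixed type, $\rho$ decreases with $q$ for $q\ge2$. Indeed, it is a positive combination of $L^{3/2}q^{-D/2}$ and of terms $L^{1/2}q^{-u}$ with $u\ge1$. For classical types with $q=2$ and $l\ge4$, it also decreases with $l$: replacing $l$ by $l+1$ multiplies $\sqrt a\,R$ by at most $4(l+1)$, and $q^{D/2}$ by at least $2^{l+3/2}$. So each row of Table~\ref{t:lie} covers all larger $q$, and the rows $A_5$, $B_4$, $C_4$, $D_5$ also cover all larger $l$. Twisted groups are included.

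\begin{table}[ht]
\caption{Groups of Lie type}\label{t:lie}
$\begin{array}{|l|c|c|c|c|c|}\hline
\text{type}&q&D&|W|&R\le&\rho<\\\hline
A_2&7&8&6&135&0.57\\
A_3&3&15&24&371&0.99\\
A_4&3&24&120&2745&0.07\\
A_5&2&35&720&14433&0.94\\
B_2&4&10&8&241&0.95\\
B_3,\ C_3&3&21&48&1306&0.05\\
B_4,\ C_4&2&36&384&7825&0.09\\
D_4&3&28&192&11513&0.05\\
D_5&2&45&1920&49057&0.12\\
G_2&3&14&12&163&0.19\\
F_4,\ E_6,\ E_7,\ E_8&2&&&&0.01\\\hline
\end{array}$
\end{table}

For $q=2$ and types $A_4$, $C_3$, $D_4$ we have $d=1$, and we may take $a=2$, $1$, $6$. This gives $\rho<0.83$, $0.61$, $0.71$, respectively.

In view of Lemma~\ref{small} and the exceptional isomorphisms among small simple groups, only the eight groups in Table~\ref{t:rest} remain. For these we evaluate the bound in Lemma~\ref{tori} directly. \qed

\begin{table}[ht]
\caption{The remaining groups}\label{t:rest}
$\begin{array}{|l|l|c|c|c|}\hline
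T&r\ne p&|\Out(T)|&C(T)\le&B(T)>\\\hline
\PSL(3,3)&2,\ 13&2&27.5&52\\
\PSL(3,4)&3,\ 5,\ 7&12&39.5&40\\
\PSL(3,5)&2,\ 3,\ 31&2&52.2&430\\
\PSU(3,3)&2,\ 7&2&28&54\\
\PSU(3,4)&3,\ 5,\ 13&4&39&124\\
\PSU(3,5)&2,\ 3,\ 7&6&53&144\\
\PSp(4,3)&2,\ 5&2&53&113\\
{}^2B_2(8)&5,\ 7,\ 13&3&36&97\\\hline
\end{array}$
\end{table}

\end{document}
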